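\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Or}{{\operatorname O}}
\newcommand{\di}{{\operatorname d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the realizability of finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costoya and Viruel proved that if $M$ is a faithful finitely generated $\Q G$-module over a finite group $G$, then there are infinitely many rational spaces whose group of self-homotopy equivalences is $G$ and acts on a homotopy group as it does on $M$. We give a short proof of their theorem by means of a new Sullivan model. Beyond the standard correspondence between rational spaces and minimal algebras, it uses only unique factorization of polynomials and the Poincar\'e lemma in two variables.
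\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every homotopy invariant comes with a realizability problem, that of describing the values it takes. For the group $\E(X)$ of self-homotopy equivalences of a simply-connected space $X$, the problem is due to Kahn \cite{Kahn}. Costoya and Viruel solved it for finite groups in \cite{CV1}, and went on in \cite{CV2} to prescribe an action along with the group. In their terminology, $X$ \emph{realizes} a $\Z G$-module $M$ if there are isomorphisms $G\cong\E(X)$ and $M\cong\pi_i(X)$, for some $i\geq2$, which carry the given action to the natural one. The purpose of this paper is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.2]{CV2}}]\label{main}
Let $G$ be a finite group and let $M$ be a faithful finitely generated $\Q G$-module. Then infinitely many homotopy types of simply-connected rational spaces realize $M$.
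\end{theorem}

The additional properties recorded in \cite{CV2} are retained: for $M\neq0$, our spaces are Postnikov pieces with $\pi_{40}(X)\cong M$, and $G$ acts trivially on all their other homotopy groups.

To our knowledge, the argument in \cite{CV2} is the only previous proof of Theorem \ref{main}. Later work realizes actions on finitely generated abelian groups by finite topological spaces \cite{CGV}, and permutation modules in the homology of CW-complexes \cite{BLY}. We keep the general plan of \cite{CV2}: the dual of $M$ is placed in degree $40$ of a minimal Sullivan algebra, and invariants of $G$, among them a quadratic form, are written into the differential of one top generator. Unwanted automorphisms are excluded because they would rescale the summands of that differential in incompatible ways. This principle comes from the rigid algebra of Arkowitz and Lupton \cite[Example 5.1]{AL}, on which \cite{CV1,CV2} are built; see also \cite{CMV}.

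Our contribution is to replace that algebra by one in which the only nonzero differentials below the top generator are $\di u_1=xy_1$ and $\di u_2=xy_2$. This shortens each of the three parts of the original proof.

First, the encoding of $G$ in \cite{CV2} uses the Hilbert--Noether theorem, Galois theory, and a normalization of the resulting family of forms. With the variables $u_1,u_2$ at hand, one explicit polynomial suffices (Section \ref{forms}). It is a weighted version of the classical Galois resolvent, the product of the translates of a generic linear form, as used by Noether \cite{Noether}. Second, in \cite{CV2} an automorphism may a priori add decomposable terms to the generators of degree $40$, and ruling these out is the most delicate step. In our model there are no such terms, and the computation reduces to the equations $a^5=t^8$ and $a^2=t^3$ (Section \ref{model}). Third, the three divisibility lemmas and the proposition in \cite[Section 5]{CV2} give way to the exactness of closed polynomial $1$-forms (Section \ref{cocycles}).

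Section \ref{orthogonal}, which is not needed for Theorem \ref{main}, shows that the same model also covers the infinite orthogonal groups treated in \cite{CV2}.

\medskip
Unless stated otherwise, $M$ is a rational vector space of dimension $n\geq1$ and $G$ is a subgroup of $\GL(M)$.

\section{Finite groups detected by a single polynomial}\label{forms}

Fix a basis $v_1,\ldots,v_n$ of the dual $M^*$, on which $G$ acts by $(g\cdot v)(m)=v(g^{-1}m)$. We work in the graded polynomial ring
$$R=\Q[u_1,u_2,v_1,\ldots,v_n],\qquad |u_1|=50,\quad |u_2|=60,\quad |v_j|=40,$$
and let $G$ act on it fixing $u_1$ and $u_2$. A product of two variables has degree at least $80$. Hence a graded automorphism $f$ of $R$ preserves $M^*$ and satisfies $f(u_i)=c_iu_i$ with $c_i\in\Q^*$.

\begin{definition}\label{def:detect}
A nonzero homogeneous $G$-invariant polynomial $P\in R$ \emph{detects} $G$ if, for every graded automorphism $f$ of $R$ with $f(P)\in\Q P$, there are $t\in\Q^*$ and $g\in G$ such that
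\begin{equation}\label{eq:detect}
f(p)=t^{|p|/10}\,g\cdot p\qquad\text{for all homogeneous } p\in R.
\end{equation}
\end{definition}

It is enough to check \eqref{eq:detect} on the variables. To detect a finite group we use the following homogeneous polynomial of degree $300n+100$:
$$L=u_1^{6n-4}(u_1^6+u_2^5)+\sum_{j=1}^n u_1^{6(n-j)}u_2^{5j+1}v_j.$$

\begin{proposition}\label{prop:norm}
If $G$ is finite and $r\geq1$, then $P_r=\prod_{g\in G}(g\cdot L)^{4r}$ detects $G$. Its degree is $80k$, where $k=5r(3n+1)|G|$.
\end{proposition}

\begin{proof}
The invariance and the degree of $P_r$ are clear. The polynomial $L$ is irreducible. Indeed, it is of degree one in the $v_j$, so in any factorization one factor lies in $\Q[u_1,u_2]$, and that factor divides the coprime coefficients $u_2^{5n+1}$ and $u_1^{6n-4}(u_1^6+u_2^5)$.

Suppose that $f(P_r)\in\Q P_r$. Then the irreducible polynomial $f(L)$ divides $P_r$, and unique factorization gives $f(L)=\kappa\,g\cdot L$ for some $\kappa\in\Q^*$ and $g\in G$. The terms free of the $v_j$ show that $\kappa=c_1^{6n+2}$ and $c_1^6=c_2^5$. Setting $t=c_2/c_1$, we get $c_1=t^5$, $c_2=t^6$ and $\kappa=t^{30n+10}$. The monomials $u_1^{6(n-j)}u_2^{5j+1}$ are distinct, and $f$ multiplies each of them by $t^{30n+6}$. The remaining terms therefore give $f(v_j)=t^4g\cdot v_j$ for all $j$.
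\end{proof}

\begin{example}
For $G=\{\pm1\}$ acting on $M=\Q$ one obtains
$$P_r=\big(u_1^4(u_1^6+u_2^5)^2-u_2^{12}v_1^2\big)^{4r}.$$
\end{example}

\section{Kahn's problem for detected groups}\label{model}

We need the following standard facts from rational homotopy theory \cite[\S\S12--17]{FHT}. Let $\M=(\Lambda W,\di)$ be a minimal Sullivan algebra with $W$ finite dimensional and concentrated in degrees $\geq2$. Then $\M$ is the minimal model of a simply-connected rational CW-complex $X$, and $\pi_i(X)\cong\Hom(W^i,\Q)$. Homotopy classes of self-maps of $X$ correspond bijectively, reversing composition, to homotopy classes of endomorphisms of $\M$. The map induced on $\pi_*(X)$ is dual to the one induced on the indecomposables $W$. Finally, self-homotopy equivalences correspond to automorphisms of $\M$, whose homotopy classes form the group $\E(\M)$.

\begin{definition}\label{def:model}
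Let $q\in\Q[v_1,\ldots,v_n]$ be a nonzero quadratic form and let $P\in R$ be homogeneous of degree $80k$, with $k\geq1$. We set
$$\M_{(q,P)}=\big(\Lambda(x,y_1,y_2,v_1,\ldots,v_n,u_1,u_2,z),\di\big),$$
with
\begin{alignat*}{2}
&|x|=16, & \di x&=0,\\
&|y_1|=35,\quad |y_2|=45,\qquad\qquad & \di y_i&=0,\\
&|v_j|=40, & \di v_j&=0,\\
&|u_1|=50,\quad |u_2|=60, & \di u_i&=xy_i,\\
&|z|=80k+79, & \di z&=x^{5k}(x^5+q)+y_1y_2P.
\end{alignat*}
We write $\B$ for the differential subalgebra on the generators other than $z$.
\end{definition}

Notice that $\di\B$ lies in the ideal $(xy_1,xy_2)$. As $y_i^2=0$, it follows that $\di^2z=y_1y_2\,\di P=0$, so $\M_{(q,P)}$ is a minimal Sullivan algebra. The one fact we need about its cohomology, Lemma \ref{lem:exact}, is proved in Section \ref{cocycles}.

If $G$ fixes $q$ and $P$, then each $g\in G$ defines an automorphism $f_g$ of $\M_{(q,P)}$, which sends $v_j$ to $g\cdot v_j$ and fixes the other generators.

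\begin{theorem}\label{thm:group}
If $q$ is $G$-invariant and $P$ detects $G$, then $g\mapsto[f_g]$ is an isomorphism $G\to\E(\M_{(q,P)})$.
\end{theorem}

\begin{proof}
The map is a homomorphism. It is injective because homotopic maps agree on indecomposables and $G$ acts faithfully on $M^*$.

Let $f$ be any automorphism of $\M_{(q,P)}$. The generators $y_i,v_j,u_i$ have degrees between $35$ and $60$, all divisible by $5$. A decomposable monomial of $\B$ whose degree is divisible by $5$ contains either $x^5$ or at least two factors among these generators, so its degree is at least $70$. Hence $f$ restricts to a graded automorphism of $R$, and
$$f(x)=ax,\qquad f(y_i)=b_iy_i,\qquad f(u_i)=c_iu_i,\qquad f(z)=\mu z+w,$$
with $a,b_i,c_i,\mu\in\Q^*$ and $w\in\B$. From $\di u_i=xy_i$ we get $c_i=ab_i$.

The equation $f(\di z)=\di f(z)$ reads
\begin{multline*}
a^{5k}x^{5k}\big(a^5x^5+f(q)\big)+b_1b_2\,y_1y_2f(P)\\
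=\mu\,x^{5k}(x^5+q)+\mu\,y_1y_2P+\di w.
\end{multline*}
Every monomial of $\di w$ is divisible by $xy_1$ or $xy_2$, and no other monomial in the equation is. Thus $\di w=0$, and the remaining terms give
\begin{equation}\label{eq:compare}
\mu=a^{5k+5},\qquad f(q)=a^5q,\qquad b_1b_2f(P)=\mu P.
\end{equation}
Since $P$ detects $G$, there are $t\in\Q^*$ and $g\in G$ for which \eqref{eq:detect} holds. In particular,
$$f(q)=t^8q,\qquad f(P)=t^{8k}P,\qquad b_1b_2=c_1c_2/a^2=t^{11}/a^2.$$
The first two equations in \eqref{eq:compare} now give $a^5=t^8$ and $\mu=t^{8k+8}$, and then the third gives $a^2=t^3$. Therefore
$$t^{16}=a^{10}=t^{15}.$$
So $t=1$. Then $a^5=a^2=1$ forces $a=1$, and consequently $b_i=c_i=\mu=1$.

We have shown that $f=f_g$ on $\B$ and that $f(z)=z+w$, where $w\in\B$ is a cocycle of degree $80k+79$. By Lemma \ref{lem:exact}, $w=\di F$ for some $F\in\B$. The morphism $\M_{(q,P)}\to\M_{(q,P)}\otimes\Lambda(s,\di s)$, $|s|=0$, which equals $f_g$ on $\B$ and sends $z$ to $z+\di(sF)$, is a homotopy from $f_g$ to $f$.
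\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $G$ is finite, $M$ is finite dimensional. Suppose that $M\neq0$, and regard $G$ as a subgroup of $\GL(M)$. The invariant quadratic form $q=\sum_{g\in G}(g\cdot v_1)^2$ is nonzero, since it is positive wherever $v_1\neq0$. For $r\geq1$, let $X_r$ be the rational space with minimal model $\M_{(q,P_r)}$.

By Proposition \ref{prop:norm} and Theorem \ref{thm:group}, sending $g$ to the self-equivalence with model $f_{g^{-1}}$ is an isomorphism $G\cong\E(X_r)$. Since $(g^{-1}\cdot v)(m)=v(gm)$, this self-equivalence acts as $g$ on $\pi_{40}(X_r)=M^{**}=M$. It acts as the identity on the other homotopy groups. The last nonzero homotopy group of $X_r$ lies in degree $|P_r|+79$, so the spaces $X_r$ have pairwise distinct homotopy types.

If $M=0$, then $G$ is trivial, and the spaces just constructed for the module $\Q$ realize $M$ as their second homotopy group.
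\end{proof}

\section{Orthogonal groups of algebraic forms}\label{orthogonal}

Theorem \ref{thm:group} does not require $G$ to be finite, and we use it here to recover \cite[Corollary 3.3]{CV2}. Let $p_0,\ldots,p_l\in\Q[v_1,\ldots,v_n]$ be nonconstant homogeneous polynomials, and let $\Or(p_0,\ldots,p_l)$ be the subgroup of $\GL(M)$ that fixes each of them.

\begin{corollary}
Suppose that $p_0$ is quadratic, possibly degenerate, or that $p_0=\sum_j\lambda_jv_j^e$ with $e>2$ and all $\lambda_j\neq0$. Then the action of $G=\Or(p_0,\ldots,p_l)$ on $M$ is realized by infinitely many homotopy types of rational spaces.
\end{corollary}

\begin{proof}
In the second case the Hessian determinant of $p_0$ is a nonzero multiple of $(v_1\cdots v_n)^{e-2}$. It is preserved by $G$ up to scalars, so $G$ permutes the lines $\Q v_j$. An element of $G$ that preserves each of these lines acts on them by signs. Thus $G$ is finite and Theorem \ref{main} applies.

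In the first case take $q=p_0$. The number of monomials in $u_1,u_2$ of degree $10N$ tends to infinity with $N$. For every large $k$ we can therefore choose distinct monomials $\nu,\nu_0,\ldots,\nu_l$ in $u_1,u_2$ such that the invariant polynomial
$$P=\nu\,(u_1^6+u_2^5)+\sum_{i=0}^l\nu_ip_i$$
is homogeneous of degree $80k$. Let $f$ be a graded automorphism of $R$ with $f(P)=\kappa P$. The terms free of the $v_j$ give $c_1^6=c_2^5$, and hence $c_1=t^5$, $c_2=t^6$ and $\kappa=t^{8k}$ for $t=c_2/c_1$. The automorphism $p\mapsto t^{-|p|/10}f(p)$ then fixes $u_1$, $u_2$ and $P$. So it fixes every $p_i$, and is induced by an element of $G$. Thus $P$ detects $G$, and we finish as in the proof of Theorem \ref{main} by letting $k$ vary.
\end{proof}

\section{A lemma about cocycles}\label{cocycles}

It remains to prove the lemma used in Theorem \ref{thm:group}. If one thinks of $y_i$ as the differential of the coordinate $u_i$, then $\B$ consists of the polynomial differential forms in the plane with coefficients in $\Q[x,v_1,\ldots,v_n]$, and $\di$ is $x$ times the exterior derivative. Explicitly, with $\partial_i=\partial/\partial u_i$,
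$$\di F=x\big((\partial_1F)y_1+(\partial_2F)y_2\big)\qquad\text{for }F\in R[x].$$

\begin{lemma}\label{lem:exact}
A cocycle $w\in\B$ whose degree is odd and not divisible by $5$ is a coboundary in $\B$.
\end{lemma}

\begin{proof}
The only odd generators of $\B$ are $y_1$ and $y_2$, and the only generator whose degree is not divisible by $5$ is $x$. Hence $w=x(A_1y_1+A_2y_2)$ with $A_1,A_2\in R[x]$. From
$$0=\di w=x^2(\partial_1A_2-\partial_2A_1)\,y_1y_2$$
we obtain $\partial_1A_2=\partial_2A_1$. Viewing the $A_i$ as polynomials in $u_1,u_2$, put
$$F=\int_0^{u_1}A_1(s,u_2)\,ds+\int_0^{u_2}A_2(0,s)\,ds\ \in R[x].$$
Then $\partial_1F=A_1$ and $\partial_2F=A_2$, so $w=\di F$.
\end{proof}

\end{document}
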